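\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\px}{\psi_{(\xi)}}

\begin{document}

\title[Interior regularity for degenerate Hessian equations]
{A short proof of interior regularity for real and complex degenerate Hessian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of W.~Zhou's theorem on the Dirichlet problem for concave, positively homogeneous, degenerate elliptic Hessian equations: the stochastic solution is locally Lipschitz for Lipschitz data and locally $C^{1,1}$ for $C^{1,1}$ data, with weighted bounds up to the boundary. Both bounds follow from the classical maximum principle and one explicit barrier, which is the same in the real and complex cases. We also settle the theorem's measurability clause for discontinuous data. It holds in the real case and needs a correction in the complex case.
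\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Settings and background}
Let $D$ be a bounded smooth domain in $\R^d$, $d\ge2$. Our subject is the problem
\begin{equation}\label{dp}
\left\{\begin{array}{rcll}
F(u_{xx})&=&f&\text{in }D\\
u_{xx}&\in&\overline\Gamma&\text{in }D\\
u&=&\varphi&\text{on }\partial D,
\end{array}\right.
\end{equation}
together with its counterpart in $\mathbb C^d$, where $u_{z\bar z}$ replaces $u_{xx}$. Here $\Gamma$ is a convex cone of matrices and $F$ is concave, $1$-homogeneous and depends only on the eigenvalues. The function $f\ge0$ may vanish, and $F$ need not be differentiable or strictly elliptic.

The nondegenerate real problem was studied by Caffarelli, Nirenberg and Spruck \cite{CNS}. For degenerate equations, Krylov \cite{K89} obtained $C^{1,1}$-regularity up to the boundary when $\varphi\in C^{3,1}$. When $\varphi$ is only $C^{1,1}$, second derivatives may blow up at $\partial D$. Interior bounds were then found by Bedford and Taylor \cite{BT} for the complex Monge--Amp\`ere equation in a ball, by Trudinger and Urbas \cite{TU} for the homogeneous real Monge--Amp\`ere equation, and by Trudinger \cite{Tr} for real Hessian equations in a ball. See \cite[Lemma 2.3]{JLZ} for a recent Laplacian bound for complex $k$-Hessian equations in a ball.

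In general domains, the interior gradient estimate is due to Krylov \cite{K93} and the interior second derivative estimate to Zhou \cite{Z1}. From the results of \cite{Z1}, Zhou deduced the representation and regularity theorem for (\ref{dp}) and its complex counterpart \cite[Theorems 5.1 and 6.1]{Z}. The hard part of that proof lies in \cite{Z1}. There the controlled diffusion is differentiated twice in its starting point by means of quasiderivatives, which involve random time changes, rotations and Girsanov's theorem and are controlled by two supermartingales. The complex case requires reopening that argument.

Analytic versions of Krylov's method were developed by Ivochkina, Trudinger and Wang \cite{ITW}, Ivochkina \cite{Iv} and, for complex equations, Dinew and Sroka \cite{DS}. They rest on \emph{weakly} interior estimates, whose right-hand side contains a small multiple of the derivatives of the solution on $\partial D$. We know of no proof of the full theorem of \cite{Z} other than the original one.

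\subsection{Main results}
We prove the following statements about the stochastic solution $v$, for real and complex equations at once. Theorem \ref{main} gives the precise form, with the weighted estimates of \cite{Z}.
\begin{itemize}
\item Lipschitz $f$ and $\varphi$ give $v\in C^{0,1}_{loc}(D)\cap C(\bar D)$.
\item If moreover $f$ is quasi-convex and $\varphi\in C^{1,1}(\bar D)$, then $v$ belongs to $C^{1,1}_{loc}(D)\cap C^{0,1}(\bar D)$ and is the only strong solution.
\end{itemize}
In the complex case, \cite{Z} states the second assertion for $f\in C^{1,1}(\bar D)$.

Let $\psi$ be a global barrier for $D$. The proof is built on the quadratic form
\[
B(x,\xi)=\beta(\psi)|\xi|^2+\frac{\px^2}{\theta(\psi)},\qquad
\beta(s)=\epsilon+1-e^{-s/\lambda},\quad\theta(s)=\int_0^s\frac{dt}{\beta(t)}.
\]
Along a suitable affine vector field, $B$ is a strict supersolution throughout $D$, up to an error quadratic in the gradient $B_\xi$. We maximize
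\[
2u_{(\xi)}+\kappa u^2-B\qquad\text{and}\qquad
\big(u_{(\xi)(\xi)}+|u_x|^2|\xi|^2\big)\big/B
\]
in $(x,\xi)$. At a maximum, the first-order condition in $\xi$ expresses $B_\xi$ through derivatives of $u$. The error is then absorbed by the positive term produced by $u^2$ or $|u_x|^2$. This replaces the quasiderivatives, the change of measure and the matching of two barriers. Probability is used only to identify $v$, by It\^o's formula.

Several ingredients are borrowed. The use of the variables $(x,\xi)$, of weights comparable to $|\xi|^2+\px^2/\psi$, and of rotations and dilations that cancel $\psi_{xx}\xi$ near the boundary comes from Krylov \cite{K93} and Zhou \cite{Z1}. The unitary version of that cancellation is in \cite{Z}. Differentiation along infinitesimal rotations appears in \cite{CNS,ITW}, and adding squares of lower-order derivatives is Bernstein's device. The passage to a Bellman equation and its nondegenerate approximation are standard and are also used in \cite{Z1,Z}. What we add is the single barrier with $\beta\theta'=1$ and the way its error is absorbed.

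The theorems in \cite{Z} also assert that $v$ is Borel measurable for bounded Borel data. We prove this in the real case. In the complex case we give a counterexample and prove universal measurability instead.

\subsection{Brief outline of the paper}
Section \ref{s2} states the theorem and rewrites the equation in Bellman form. Section \ref{s3}, the core of the paper, contains the a priori estimates. Section \ref{s4} completes the proof by approximation. Section \ref{s5} treats discontinuous data and is not used elsewhere.

\subsection{Notation}
We mostly keep the notation of \cite{Z}.
\begin{itemize}
\item $\mathbb S^d,\mathbb H^d,\mathbb O^d,\mathbb U^d$ are the symmetric, Hermitian, orthogonal and unitary matrices. $M^*$ is the transpose and $\|M\|$ the operator norm.
\item $u_x$ and $u_{xx}$ are the real gradient and Hessian. We write $u_{(\xi)}=u_x\cdot\xi$ and $u_{(\xi)(\xi)}=u_{xx}\xi\cdot\xi$, also when $\xi$ depends on $x$.
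\item $|u|_{k}$ is the $C^k(\bar D)$-norm, and $|u|_{k,1}$ is the sum of $|u|_k$ and the essential supremum of the derivatives of order $k+1$.
\item $f$ is $K$-quasi-convex if $f+K|x|^2/2$ is locally convex in $D$.
\end{itemize}

\section{Real and complex Hessian equations under general settings}\label{s2}

\subsection{Assumptions and theorem}
The two cases are described as follows.
\begin{itemize}
\item Real case: $n=d$, $\mathbb V=\mathbb S^d$, $\mathbb G=\mathbb O^d$, $\pi(u_{xx})=u_{xx}$ and $\nu=1$.
\item Complex case: $n=2d$, $\R^n=\mathbb C^d$, $\mathbb V=\mathbb H^d$, $\mathbb G=\mathbb U^d\subset\mathbb O^n$, $\pi(u_{xx})=u_{z\bar z}$ and $\nu=1/2$.
\end{itemize}
The linear map $\pi:\mathbb S^n\to\mathbb V$ preserves nonnegativity and satisfies $\pi(I)=\nu I$. It turns conjugation by an element of $\mathbb G$ into an orthogonal (resp.\ unitary) conjugation of $\mathbb V$.

\begin{assumption}\label{a1}
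$\Gamma\subset\mathbb V$ is a nonempty proper open convex cone with vertex $0$. It is invariant under orthogonal (resp.\ unitary) conjugation, and $\overline\Gamma$ contains the nonnegative matrices.
\end{assumption}

\begin{assumption}\label{a2}
$F\in C(\overline\Gamma)$ is concave, positively $1$-homogeneous and invariant under the same conjugations. It is positive in $\Gamma$ and zero on $\partial\Gamma$.
\end{assumption}

\begin{assumption}\label{a3}
The bounded smooth domain $D\subset\R^n$ is strictly $\Gamma$-convex (resp.\ $\Gamma$-pseudoconvex). That is, at each boundary point the second fundamental form (resp.\ Levi form) plus any sufficiently large multiple of the projection onto the real (resp.\ complex) normal line belongs to $\Gamma$.
\end{assumption}

Let $\Gamma'$ be the dense set of points of $\Gamma$ at which $F$ is differentiable, and let $\ell_\alpha$ be the differential of $F$ at $\alpha\in\Gamma'$. Concavity and homogeneity give
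\begin{equation}\label{ell}
\ell_\alpha\ge F\ \text{ on }\overline\Gamma,\qquad\ell_\alpha(\alpha)=F(\alpha).
\end{equation}
Thus $\ell_\alpha$ is nonnegative on nonnegative matrices. Since $I\in\Gamma$, we also have $\ell_\alpha(I)\ge F(I)>0$. Define $a^\alpha\in\mathbb S^n$, $h^\alpha$ and $L^\alpha$ by
\[
\tr(a^\alpha M)=\frac{\ell_\alpha(\pi M)}{\ell_\alpha(I)},\qquad
h^\alpha=\frac1{\ell_\alpha(I)},\qquad L^\alpha u=\tr(a^\alpha u_{xx}).
\]
Then $a^\alpha\ge0$ and $\tr a^\alpha=\nu$.

By Harvey and Lawson \cite[Theorem 5.12]{HL}, applied to the cone $\pi^{-1}(\overline\Gamma)$, a domain satisfying Assumption \ref{a3} has a smooth defining function $\rho$, negative in $D$, with $\pi(\rho_{xx})\in\Gamma$ on $\bar D$. By compactness and (\ref{ell}), $L^\alpha\rho$ has a positive lower bound independent of $\alpha$. So a large multiple $\psi$ of $-\rho$ is a \emph{global barrier}:
\begin{equation}\label{psi}
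D=\{\psi>0\},\quad|\psi_x|\ge1\text{ on }\partial D,\quad
L^\alpha\psi\le-1\text{ in }\bar D\text{ for all }\alpha\in\Gamma'.
\end{equation}
We fix any smooth $\psi$ with these properties.

Let $w_t$ be an $n$-dimensional Wiener process with its completed natural filtration, and let $\mathfrak A$ be the set of progressively measurable $\Gamma'$-valued processes. For $\alpha\in\mathfrak A$ and $x\in\bar D$, put
\[
x_t=x+\int_0^t\sqrt{2a^{\alpha_s}}\,dw_s,\qquad\tau=\inf\{t\ge0:x_t\notin D\}.
\]
In the complex case this is the diffusion of \cite[Section 6]{Z} in real coordinates. For bounded Borel functions $f\ge0$ and $\varphi$, set
\begin{equation}\label{v}
J(x,\alpha)=E\Big[\varphi(x_\tau)-\int_0^\tau h^{\alpha_t}f(x_t)\,dt\Big],\qquad
v(x)=\inf_{\alpha\in\mathfrak A}J(x,\alpha).
\end{equation}

\begin{theorem}[Zhou]\label{main}
Let Assumptions \ref{a1}--\ref{a3} hold.
\begin{enumerate}
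\item We have $|v|\le\sup_{\partial D}|\varphi|+\psi\sup_D|f|/F(I)$. If $f,\varphi\in C(\bar D)$, then $v\in C(\bar D)$.
\item If $f,\varphi\in C^{0,1}(\bar D)$, then $v\in C^{0,1}_{loc}(D)$, and almost everywhere
\begin{equation}\label{first}
|v_{(\xi)}|\le N\Big(|\xi|+\frac{|\px|}{\psi^{1/2}}\Big),\qquad\xi\in\R^n,
\end{equation}
with $N=N(|f|_{0,1}/F(I),|\varphi|_{0,1},|\psi|_3,d)$.
\item If $f\in C^{0,1}(\bar D)$ is $K$-quasi-convex and $\varphi\in C^{1,1}(\bar D)$, then $v\in C^{1,1}_{loc}(D)\cap C^{0,1}(\bar D)$, and almost everywhere
\begin{equation}\label{second}
-N\frac{|\xi|^2}{\psi}\le v_{(\xi)(\xi)}\le N\Big(|\xi|^2+\frac{\px^2}{\psi}\Big),\qquad\xi\in\R^n,
\end{equation}
with $N=N((|f|_{0,1}+K)/F(I),|\varphi|_{1,1},|\psi|_3,d)$. Moreover, $v$ is the unique solution in $C^{1,1}_{loc}(D)\cap C(\bar D)$ of
\begin{equation}\label{ae}
\pi(u_{xx})\in\overline\Gamma,\quad F(\pi(u_{xx}))=f\quad\text{a.e. in }D,\qquad u=\varphi\text{ on }\partial D.
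\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
We have made three conventions of \cite{Z} explicit.

First, continuity of $F$ on $\overline\Gamma$ is used in the proof of \cite[Lemma 5.2]{Z} and cannot be dropped. If $F$ is the trace on positive definite matrices and zero on singular nonnegative ones, and $f=0$, then $v$ is harmonic and need not be convex.

Second, the dependence of $N$ on $F(I)$ and, in the complex case, on $K$ is not displayed in \cite{Z}. It is inherited there from \cite[Theorems 2.2 and 2.3]{Z1}.

Third, no filtration is named in \cite{Z}. Our choice is used only in Section \ref{s5}. The proof of Theorem \ref{main} works for any filtration for which $w$ is a Wiener process.
\end{remark}

\subsection{The Bellman equation}
Dividing $F$ and $f$ by $F(I)$ changes neither $v$ nor (\ref{ae}). From now on we assume $F(I)=1$, so that $0<h^\alpha\le1$. Put
\[
H(M,c)=\inf_{\alpha\in\Gamma'}\big\{\tr(a^\alpha M)-h^\alpha c\big\},\qquad(M,c)\in\mathbb S^n\times\R.
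\]
This function is concave, positively $1$-homogeneous, $2$-Lipschitz in the Euclidean norm, and nondecreasing in $M$. It satisfies $H(O^*MO,c)=H(M,c)$ for $O\in\mathbb G$.

\begin{lemma}\label{bellman}
Let $c\ge0$. Then $H(M,c)=0$ if and only if $\pi M\in\overline\Gamma$ and $F(\pi M)=c$.
\end{lemma}

\begin{proof}
The numbers $t$ with $\pi M-tI\in\overline\Gamma$ form a half-line $(-\infty,t_0]$. On it, $F(\pi M-tI)$ passes continuously from $+\infty$ to $0$. Hence there is $t$ such that $\gamma=\pi M-tI\in\overline\Gamma$ and $F(\gamma)=c$. It suffices to show that any such $t$ equals $H(M,c)$. We have
\[
\tr(a^\alpha M)-h^\alpha c-t=\frac{\ell_\alpha(\gamma)-F(\gamma)}{\ell_\alpha(I)}
=\frac{\ell_\alpha(\gamma-\alpha)+F(\alpha)-F(\gamma)}{\ell_\alpha(I)}.
\]
By (\ref{ell}) this lies between $0$ and $\|\gamma-\alpha\|+|F(\alpha)-F(\gamma)|$. Let $\alpha\to\gamma$.
\end{proof}

Let $\mathcal A$ be the closed convex hull of the matrices $a^\alpha$. It is invariant under conjugation by $\mathbb G$, and each $a\in\mathcal A$ satisfies
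\begin{equation}\label{A}
a\ge0,\qquad\tr a=\nu\le1,\qquad\tr(a\psi_{xx})\le-1.
\end{equation}
Since $\mathbb G$ is transitive on the unit sphere, the average of $OaO^*$ over $O\in\mathbb G$ is $(\nu/n)I$. In particular $(\nu/n)I\in\mathcal A$, and $\Delta\psi\le-n$.

\section{A priori estimates}\label{s3}

\subsection{Statement of the estimates}
We use the equation only through the following property.

\begin{assumption}\label{supp}
For each $x_0\in D$ there are constants $a\in\mathcal A$, $h\in[0,1]$ and $k\in[-1,1]$ such that, with $g=hf+k$,
\begin{equation}\label{support}
\tr\big(aO^*u_{xx}(x)O\big)\ge g(x)\qquad\text{for all }x\in D,\ O\in\mathbb G,
\end{equation}
and equality holds for $x=x_0$, $O=I$.
\end{assumption}

\begin{theorem}\label{apriori}
Let $u,f,\varphi\in C^\infty(\bar D)$, with $u=\varphi$ on $\partial D$ and $f_{xx}\ge-KI$, and let Assumption \ref{supp} hold. Then $u$ satisfies (\ref{first}) and (\ref{second}) in $D$, with constants as in Theorem \ref{main}. With $N$ as in (\ref{second}), we also have
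\begin{equation}\label{lip}
|u-\varphi|\le N\psi,\qquad|u_x|\le N.
\end{equation}
\end{theorem}

For $a\in\mathcal A$ we write $Lu=\tr(au_{xx})$, $\langle p,q\rangle_a=ap\cdot q$ and $|p|_a^2=\langle p,p\rangle_a$. Note that $|p|_a\le|p|$.

Let $\mathfrak g$ be the space of matrices $\rho I+P$, where $\rho\in\R$ and $P$ is skew-symmetric (resp.\ skew-Hermitian), regarded as real $n\times n$ matrices. It is closed under transposition, and
\begin{equation}\label{trans}
\text{for $p\ne0$ and any $q$ there is $S\in\mathfrak g$ with }S^*p=q,\quad\|S\|\le N(n)\frac{|q|}{|p|}.
\end{equation}
Indeed, after scaling and conjugation by $\mathbb G$, $p$ is the first basis vector, and the first column of $\rho I+P$ can be prescribed freely.

\subsection{Two lemmas}
The first lemma differentiates the equation.

\begin{lemma}\label{diff}
Let $x_0,a,g$ be as in Assumption \ref{supp}. Let $T=\rho I+P\in\mathfrak g$ and $X(x)=\xi+T(x-x_0)$. Then at $x_0$,
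\begin{align}
L\big[u_{(X)}\big]&=g_{(\xi)}+2\rho g,\label{d1}\\
L\big[u_{(X)(X)}\big]&\ge g_{(\xi)(\xi)}+4\rho g_{(\xi)}+4\rho^2g-2\tr(au_{xx}T^2).\label{d2}
\end{align}
\end{lemma}

\begin{proof}
Put $y(t)=\tr\big(ae^{tT^*}u_{xx}(x_0+t\xi)e^{tT}\big)$. Since $e^{tT}=e^{\rho t}e^{tP}$ and $e^{tP}\in\mathbb G$, (\ref{support}) shows that $y(t)-e^{2\rho t}g(x_0+t\xi)$ has a minimum at $t=0$. The product rule gives
\begin{align*}
y'(0)&=Lu_{(\xi)}+2\tr(au_{xx}T)=L\big[u_{(X)}\big],\\
y''(0)&=Lu_{(\xi)(\xi)}+4\tr\big(a(u_{(\xi)})_{xx}T\big)+2\tr(aT^*u_{xx}T)+2\tr(au_{xx}T^2)\\
&=L\big[u_{(X)(X)}\big]+2\tr(au_{xx}T^2).
\end{align*}
The first and second derivative tests are (\ref{d1}) and (\ref{d2}).
\end{proof}

The second lemma provides the barrier. For $\lambda,\epsilon\in(0,1)$, let
\[
\beta(s)=\epsilon+1-e^{-s/\lambda},\quad\theta(s)=\int_0^s\frac{dt}{\beta(t)},\quad
B(x,\xi)=\beta(\psi)|\xi|^2+\frac{\px^2}{\theta(\psi)}.
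\]
We usually omit the argument $\psi$ of $\beta,\beta',\theta$. Since $\epsilon\le\beta\le2$,
\begin{equation}\label{size}
\epsilon|\xi|^2\le B(x,\xi)\le2\Big(|\xi|^2+\frac{\px^2}{\psi}\Big).
\end{equation}
To each $(x_0,\xi)\in D\times\R^n$ we attach the number and the vector
\[
r=\frac{\px}{\beta\theta},\qquad b=\tfrac12B_\xi=\beta\,(\xi+r\psi_x),
\]
both evaluated at $(x_0,\xi)$.

\begin{lemma}\label{barrier}
There are $\lambda,\epsilon\in(0,1)$ and $\kappa\ge1$, depending only on $n$ and $|\psi|_3$, with the following property. For each $(x_0,\xi)\in D\times\R^n$ there is $S\in\mathfrak g$, $\|S\|\le\kappa|\xi|$, such that for $T=rI+S$, $X(x)=\xi+T(x-x_0)$ and every $a\in\mathcal A$,
\begin{equation}\label{LB}
L\big[B(x,X(x))\big]\le\kappa|b|_a^2-\kappa^{-1}\big(|\xi|^2+r^2\big)\qquad\text{at }x=x_0.
\end{equation}
\end{lemma}

\begin{proof}
In this proof $N$ depends only on $n$ and $|\psi|_3$, and not on $\lambda$ or $\epsilon$.

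Since $\Delta\psi\le-n$, the mean value inequality gives $\psi\ge\operatorname{dist}(\cdot,\partial D)^2/2$. So for small $\lambda$ we have $|\psi_x|\ge1/2$ wherever $\psi\le\lambda$. Write
\[
p=\psi_x(x_0),\qquad q=\psi_{xx}(x_0)\xi+S^*p.
\]
If $\psi(x_0)\le\lambda$, use (\ref{trans}) to choose $S$ with $q=0$. If $\psi(x_0)>\lambda$, take $S=0$. In both cases $\|S\|+|q|\le N|\xi|$. All derivatives below are taken at $x_0$.

\emph{The first term of $B$.} Since $\beta''=-\beta'/\lambda$,
\[
L\big[\beta|X|^2\big]=\beta'\big(L\psi-\lambda^{-1}|p|_a^2\big)|\xi|^2
+4\beta'\langle p,r\xi+S^*\xi\rangle_a+2\beta\tr(aT^*T).
\]
We use $L\psi\le-1$, $\tr(aT^*T)\le(|r|+\|S\|)^2$ and
\[
4\langle p,S^*\xi\rangle_a\le\lambda^{-1}|p|_a^2|\xi|^2+4\lambda\|S\|^2
\]
to get
\begin{equation}\label{B1}
\begin{split}
L\big[\beta|X|^2\big]\le{}&-\beta'|\xi|^2+2\beta r^2+4\beta'\langle rp,\xi\rangle_a\\
&+N\beta|r||\xi|+(2\beta+4\lambda\beta')\|S\|^2.
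\end{split}
\end{equation}

\emph{The second term of $B$.} Let $\chi=\psi_{(X)}$. At $x_0$,
\begin{gather*}
\chi_x=rp+q,\qquad|L\chi-2rL\psi|=\big|L\px+2\tr(a\psi_{xx}S)\big|\le N|\xi|,\\
\theta_x=\frac p\beta,\qquad L\theta=\frac{L\psi}\beta-\frac{\beta'}{\beta^2}|p|_a^2.
\end{gather*}
Let $c$ be the constant $(\chi/\theta)(x_0)=\beta r$. In the identity
\[
\chi^2/\theta=2c\chi-c^2\theta+(\chi-c\theta)^2/\theta,
\]
the function $\chi-c\theta$ vanishes at $x_0$ and has gradient $q$ there. Hence
\begin{equation}\label{B2}
\begin{split}
L\big[\chi^2/\theta\big]&=2\beta rL\chi-\beta r^2L\psi+\beta'|rp|_a^2+2|q|_a^2/\theta\\
&\le-3\beta r^2+\beta'|rp|_a^2+N\beta|r||\xi|+2|q|^2/\theta.
\end{split}
\end{equation}

\emph{The sum.} Add (\ref{B1}) and (\ref{B2}). Since $|rp|_a^2+4\langle rp,\xi\rangle_a\le2|\xi+rp|_a^2$,
\[
L\big[B(x,X)\big]\le-\beta'|\xi|^2-\beta r^2+2\beta'\beta^{-2}|b|_a^2+R,
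\]
where
\[
R=N\beta|r||\xi|+(2\beta+4\lambda\beta')\|S\|^2+2|q|^2/\theta.
\]
It suffices to choose $\lambda$ and $\epsilon$ so that $R\le(\beta'|\xi|^2+\beta r^2)/2$. Indeed, once they are fixed, $\beta$ and $\beta'$ lie between positive constants on $[0,|\psi|_0]$.

If $\psi(x_0)\le\lambda$, then $q=0$ and $\beta\le2\le6\lambda\beta'$. Therefore
\[
R\le\tfrac12\beta r^2+N\lambda\beta'|\xi|^2.
\]
Fix $\lambda$ so small that $N\lambda\le1/2$. This choice does not depend on $\epsilon$.

If $\psi(x_0)>\lambda$, then $S=0$ and $\beta|r|=|\px|/\theta$, so $R\le N|\xi|^2/\theta(\lambda)$. From $\beta(s)\le\epsilon+s/\lambda$ we get
\[
\theta(\lambda)\ge\lambda\log(1+1/\epsilon).
\]
On the other hand, $\beta'\ge\lambda^{-1}e^{-|\psi|_0/\lambda}$ for every $\epsilon$. So $R\le\beta'|\xi|^2/2$ when $\epsilon$ is small enough.
\end{proof}

\subsection{Proof of Theorem \ref{apriori}}
Fix $\lambda,\epsilon,\kappa$ as in Lemma \ref{barrier}. For $x\in\partial D$, put $B(x,\xi)=\epsilon|\xi|^2$ if $\xi$ is tangent to $\partial D$, and $B(x,\xi)=+\infty$ otherwise. Then $B$ is lower semicontinuous on $\bar D\times\R^n$, and its sublevel sets are compact. At a point $x_0\in D$, the symbols $a,L,g$ always refer to Assumption \ref{supp} at that point.

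\begin{proof}[Step 1: the bound for $u$, and (\ref{lip})]
Suppose that $z\in C^2(\bar D)$ satisfies $|Lz(x_0)|\le C$ at each $x_0\in D$. For $C'>C$, the functions $\pm z-C'\psi$ have no interior maximum, by (\ref{A}). Hence
\[
|z|\le\sup_{\partial D}|z|+C\psi.
\]
Since $Lu=g$ at $x_0$, the choice $z=u$ gives $|u|\le|\varphi|_0+(|f|_0+1)\psi$. The choice $z=u-\varphi$ gives $|u-\varphi|\le N\psi$, and so $|u_x|\le N$ on $\partial D$. Finally $Lu_{(\xi)}=g_{(\xi)}$ at $x_0$, by (\ref{d1}) with $T=0$. So $z=u_{(\xi)}$ gives $|u_x|\le N$ in $D$.
\end{proof}

\begin{proof}[Step 2: estimate (\ref{first})]
Here $N$ is as in (\ref{first}), and from Step 1 we use only the bound for $|u|$. The function
\[
W(x,\xi)=2u_{(\xi)}+\kappa u^2-B(x,\xi)
\]
is upper semicontinuous and tends to $-\infty$ as $|\xi|\to\infty$. Let $(x_0,\xi)$ be a point of $\bar D\times\R^n$ where it is largest.

If $x_0\in\partial D$, then $\xi$ is tangent, and $W=2\varphi_{(\xi)}+\kappa\varphi^2-\epsilon|\xi|^2\le N$.

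If $x_0\in D$, then $W_\xi=0$ says that $u_x=b$. Thus $L[u^2]=2|b|_a^2+2ug$ at $x_0$. Take $X$ from Lemma \ref{barrier}, and note that $|\rho|\le\|T\|\le|r|+\kappa|\xi|$. The function $W(x,X(x))$ has a maximum at $x_0$, so (\ref{d1}) and (\ref{LB}) give
\[
0\ge L\big[W(x,X)\big]\ge-N(|\xi|+|r|+1)+2\kappa|b|_a^2-\kappa|b|_a^2+\kappa^{-1}(|\xi|^2+r^2).
\]
Hence $|\xi|+|r|\le N$. It follows that $|b|\le N$ and $W(x_0,\xi)\le2b\cdot\xi+\kappa u^2\le N$.

In both cases $2u_{(\xi)}\le B(x,\xi)+N$ for all $(x,\xi)$. Replacing $\xi$ by $t\xi$ and optimizing in $t\in\R$, we get $u_{(\xi)}^2\le NB(x,\xi)$. Now use (\ref{size}).
\end{proof}

\begin{proof}[Step 3: estimate (\ref{second})]
Here $N$ is as in (\ref{second}), so $|u_x|\le N$. Let
\[
Q(x,\xi)=u_{(\xi)(\xi)}+|u_x|^2|\xi|^2,\qquad\mu=\max_{\{B\le1\}}Q.
\]
Then $Q\le\mu B$ on $D\times\R^n$. By (\ref{size}), the upper bound in (\ref{second}) follows once we show $\mu\le N$. We may assume $\mu\ge2\kappa$. The maximum is then attained at a point $(x_0,\xi)$ with $B(x_0,\xi)=1$.

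Suppose $x_0\in\partial D$. Then $\xi$ is tangent and $|\xi|^2=1/\epsilon$. We have $(u-\varphi)_x=c\psi_x$ at $x_0$, with $|c|\le N$. Differentiating $u-\varphi=\psi=0$ twice along a curve in $\partial D$ gives $(u-\varphi)_{(\xi)(\xi)}=c\psi_{(\xi)(\xi)}$. So $\mu\le N$.

Suppose $x_0\in D$. Take $T$ and $X$ from Lemma \ref{barrier}, and put
\[
m=(|\xi|^2+r^2)^{1/2}>0,\qquad\Sigma=\big(\tr(u_{xx}au_{xx})\big)^{1/2}.
\]
By the Cauchy--Schwarz inequality, $|u_{xx}y|_a\le\Sigma|y|$ for vectors $y$, and $|\tr(au_{xx}Y)|\le\Sigma\|Y\|$ for matrices $Y$. We have $\|T\|\le Nm$, $\|T^2-r^2I\|\le Nm|\xi|$ and $\tr(au_{xx})=g$. So (\ref{d2}) gives
\[
L\big[u_{(X)(X)}\big]\ge-Nm^2-Nm|\xi|\Sigma.
\]
By (\ref{d1}) with $T=0$,
\begin{align*}
L\big[|u_x|^2|X|^2\big]&=2|\xi|^2(\Sigma^2+u_x\cdot g_x)+8\langle u_{xx}u_x,T^*\xi\rangle_a+2|u_x|^2\tr(aT^*T)\\
&\ge2|\xi|^2\Sigma^2-Nm^2-Nm|\xi|\Sigma.
\end{align*}
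Adding, we get $L[Q(x,X)]\ge|\xi|^2\Sigma^2-Nm^2$.

The function $Q-\mu B$ has a maximum at $(x_0,\xi)$. Its gradient in $\xi$ vanishes there, that is, $\mu b=u_{xx}\xi+|u_x|^2\xi$. Hence
\[
\mu^2|b|_a^2\le2|\xi|^2\Sigma^2+Nm^2.
\]
Together with (\ref{LB}), this gives
\[
0\ge L\big[(Q-\mu B)(x,X)\big]\ge\Big(\frac{\mu^2}2-\kappa\mu\Big)|b|_a^2+\Big(\frac\mu\kappa-N\Big)m^2.
\]
Since $\mu\ge2\kappa$, we conclude that $\mu\le\kappa N$.

It remains to prove the lower bound. Averaging (\ref{support}) over $O\in\mathbb G$ gives $\Delta u\ge-N$. By the upper bound, each eigenvalue of $u_{xx}$ is at most $N/\psi$. So each is at least $-N/\psi$, with a larger $N$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s4}

We use two classical results.
\begin{itemize}
\item \emph{Uniformly elliptic solvability} (Evans \cite{Ev}, Krylov \cite{K83} and Schauder theory; see \cite[Chapter 17]{GT}). Let $\Phi(M,x)$ be smooth on $\mathbb S^n\times\bar D$ and concave in $M$, with bounded first and second derivatives and $\Phi_M\ge cI$ for some $c>0$. For $\varphi\in C^\infty(\bar D)$, the equation $\Phi(u_{xx},x)=0$ has a solution $u\in C^\infty(\bar D)$ with $u=\varphi$ on $\partial D$. We need only existence, and none of the accompanying estimates.
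\item \emph{Bony's maximum principle} \cite{Bo}. If $z\in C^{1,1}_{loc}(D)$ has a local maximum at $x_0\in D$, then the essential lower limit at $x_0$ of the largest eigenvalue of $z_{xx}$ is nonpositive.
\end{itemize}

It\^o's formula and (\ref{psi}) give $E\tau\le\psi(x)$. More generally, for stopping times $\sigma\le\tau$,
\begin{equation}\label{exit}
E(\tau-\sigma\mid\mathcal F_\sigma)\le\psi(x_\sigma).
\end{equation}
So if $\tilde v$ corresponds to data $\tilde f,\tilde\varphi$, then
\begin{equation}\label{stab}
|v-\tilde v|\le\sup_{\partial D}|\varphi-\tilde\varphi|+\psi\sup_D|f-\tilde f|.
\end{equation}
Taking $\tilde f=\tilde\varphi=0$ gives the bound in Theorem \ref{main}(1).

\subsection{Smooth data}
In this subsection $f,\varphi\in C^\infty(\bar D)$, and $N$ is as in (\ref{second}).

\begin{lemma}\label{approx}
For $0<\delta\le1/2$ there is $u\in C^\infty(\bar D)$, equal to $\varphi$ on $\partial D$, which satisfies Assumption \ref{supp} and
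\begin{equation}\label{resid}
|H(u_{xx},f)|\le N\delta/\psi\qquad\text{in }D.
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta$ be a smooth radial probability density supported in the unit ball of $\mathbb S^n\times\R$, and put $H_\delta(p)=\int H(p+\delta q)\zeta(q)\,dq$. This function is smooth, concave and $\mathbb G$-invariant, its first and second derivatives are bounded, and $|H_\delta-H|\le2\delta$. By Euler's identity, its tangent affine function at $p_0$ is
\[
p\mapsto\int\nabla H(p_0+\delta q)\cdot(p+\delta q)\,\zeta(q)\,dq.
\]
Almost everywhere, $\nabla H$ lies in the closed convex hull of the pairs $(a^\alpha,-h^\alpha)$. So this affine function has the form
\begin{equation}\label{tangent}
(M,c)\mapsto\tr(aM)-hc-k,\qquad a\in\mathcal A,\quad0\le h\le1,\quad|k|\le2\delta.
\end{equation}
Since $(\nu/n)I\in\mathcal A$, the tangent affine functions of
\[
G(M,c)=(1-\delta)H_\delta(M,c)+\delta(\nu/n)\tr M
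\]
also have the form (\ref{tangent}). Moreover $G_M\ge(\delta\nu/n)I$.

Let $u$ be the smooth solution of $G(u_{xx},f)=0$ with boundary values $\varphi$. Then $G(O^*u_{xx}(x)O,f(x))=0$ for all $x\in D$ and $O\in\mathbb G$. The concave function $G$ lies below its tangent at $(u_{xx}(x_0),f(x_0))$, and this is Assumption \ref{supp}. Theorem \ref{apriori} now gives $|\Delta u|\le N/\psi$, and (\ref{resid}) follows.
\end{proof}

\begin{lemma}\label{verify}
The function $u$ of Lemma \ref{approx} satisfies $|u-v|\le N\sqrt\delta$ on $\bar D$.
\end{lemma}

\begin{proof}
Put $\eta=\sqrt\delta$ and $R^\alpha=L^\alpha u-h^\alpha f$, so that $\inf_\alpha R^\alpha=H(u_{xx},f)$. Let $\sigma$ be the first time at which $\psi(x_t)\le\eta$. Apply It\^o's formula to $u$ on $[0,\sigma]$ and to $\varphi$ on $[\sigma,\tau]$:
\begin{align*}
J(x,\alpha)-u(x)={}&E\int_0^\sigma R^{\alpha_t}(x_t)\,dt+E(\varphi-u)(x_\sigma)\\
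&+E\int_\sigma^\tau(L^{\alpha_t}\varphi-h^{\alpha_t}f)(x_t)\,dt.
\end{align*}
By (\ref{lip}) and (\ref{exit}), the last two terms are at most $N\eta$ in absolute value. By (\ref{resid}), $|\inf_\alpha R^\alpha|\le N\eta$ on $\{\psi\ge\eta\}$. Since $E\sigma\le|\psi|_0$, we get $v\ge u-N\eta$.

For the opposite bound, note that the functions $R^\alpha$ have a common Lipschitz constant $C$ on $\bar D$, which may depend on $u$. By compactness there is a Borel map $A:\R^n\to\Gamma'$ with finitely many values such that $R^{A(y)}(y)\le N\eta$ on $\{\psi\ge\eta\}$. Given $s>0$, define a policy recursively by $\alpha_t=A(x_{js})$ for $js\le t<(j+1)s$. For such $t$ with $t<\sigma$ we have $R^{\alpha_t}(x_t)\le N\eta+C|x_t-x_{js}|$. Also $E(|x_t-x_{js}|\mid\mathcal F_{js})\le\sqrt{2s}$. Therefore
\[
E\int_0^\sigma R^{\alpha_t}(x_t)\,dt\le N\eta+C\sqrt{2s}\sum_{j\ge0}sP(js<\sigma)
\le N\eta+C\sqrt{2s}\,(|\psi|_0+s).
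\]
Letting $s\to0$ gives $v\le u+N\eta$.
\end{proof}

\subsection{General data}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Regularity.} Let $f,\varphi\in C(\bar D)$. For large $j$, the map $x\mapsto x+\psi_x(x)/j$ sends $\bar D$ into a compact subset of $D$, and these maps tend to the identity in $C^2$. Compose them with sufficiently fine mollifications of $f$ and $\varphi$. This gives $f_j,\varphi_j\in C^\infty(\bar D)$ which converge uniformly to $f,\varphi$. Under the hypotheses of (2) or (3), the chain rule shows that the relevant norms and the constant $K$ increase by at most $o(1)$.

Apply Lemmas \ref{approx} and \ref{verify} to $f_j,\varphi_j$, with $\delta=\delta_j$ tending to zero fast enough. By (\ref{stab}), the resulting functions $u_j$ converge to $v$ uniformly on $\bar D$. By (\ref{resid}), $H((u_j)_{xx},f_j)\to0$ locally uniformly in $D$. In particular $v\in C(\bar D)$. For each fixed $\xi$, the bounds of Theorem \ref{apriori} pass to the limit as inequalities between distributions. This proves (\ref{first}), (\ref{second}) and all the regularity assertions.

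\emph{The equation.} Assume the hypotheses of (3). At almost every $x_0\in D$, $v$ has a second-order Taylor polynomial $q$ with $q_{xx}=v_{xx}(x_0)$. For $\eta>0$, the function $v-q-\eta|x-x_0|^2$ has a strict local maximum at $x_0$. So $u_j-q-\eta|x-x_0|^2$ has local maxima at points $x_j\to x_0$, and there $(u_j)_{xx}\le q_{xx}+2\eta I$. Since $H$ is monotone and continuous, letting $j\to\infty$ and then $\eta\to0$ gives $H(q_{xx},f(x_0))\ge0$. The same argument with minima gives the reverse inequality. By Lemma \ref{bellman}, $v$ solves (\ref{ae}).

\emph{Uniqueness.} Let $u,\tilde u\in C^{1,1}_{loc}(D)\cap C(\bar D)$ solve (\ref{ae}), and suppose that $u>\tilde u$ somewhere. For small $\eta>0$, the function $z=u-\tilde u-\eta\psi$ has an interior maximum. By Lemma \ref{bellman}, at almost every point there is $\alpha$ with
\[
L^\alpha\tilde u\le h^\alpha f+\eta/2\le L^\alpha u+\eta/2.
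\]
Then $L^\alpha z\ge\eta/2$. So the largest eigenvalue of $z_{xx}$ is at least $\eta/2$ almost everywhere, which contradicts Bony's maximum principle.
\end{proof}

\section{Borel measurable data}\label{s5}

For continuous data $v$ is continuous, and hence Borel measurable. We finish with the remaining clause of \cite[Theorems 5.1 and 6.1]{Z}.

\begin{theorem}\label{borel}
Let $f$ and $\varphi$ be bounded Borel functions.
\begin{enumerate}
\item In the real case, $v$ is upper semicontinuous in $D$, and so Borel measurable on $\bar D$.
\item In the complex case, $v$ is universally measurable, but it need not be Borel measurable.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (1)]
We use coupling by reflection \cite{LR}. Fix $x\in D$ and $\alpha\in\mathfrak A$. It suffices to show that $\limsup_{y\to x}v(y)\le J(x,\alpha)$. Regard $\alpha_t=\alpha_t(w)$ and $x_t=x_t(w)$ as nonanticipating Borel functionals of the path $w$. Choose $0<\varrho<\operatorname{dist}(x,\partial D)/2$, and let $\gamma=1\wedge\inf\{t:|x_t-x|=\varrho\}$.

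For $z=x+se$ with $|e|=1$ and $0<s<\varrho$, let $R=I-2ee^*$. Let $\sigma_z(w)$ be the first time at which $e\cdot(x_t(w)-x)=s/2$. Put
\[
\sigma=\sigma_z(Rw),\qquad\tilde w_t=Rw_{t\wedge\sigma}+w_t-w_{t\wedge\sigma}.
\]
Then $\tilde w$ is a Wiener process and $\sigma=\sigma_z(\tilde w)$. Let $\alpha^z_t$ be $R\alpha_t(\tilde w)R$ for $t\le\sigma$, and $\alpha_t(\tilde w)$ afterwards. By the invariance of $F$, the trajectory of $\alpha^z$ from $z$ is $z+R(x_t(\tilde w)-x)$ up to time $\sigma$, and $x_t(\tilde w)$ from then on. Splitting the payoffs at $\sigma\wedge\gamma(\tilde w)$ and using (\ref{exit}), we get
\[
J(z,\alpha^z)\le J(x,\alpha)+\omega(z),\qquad
\omega(z)=C\big[E(\sigma_z\wedge1)+P(\sigma_z\ge\gamma)\big],
\]
where $C$ depends only on $|\psi|_0$ and the suprema of the data. Set $\omega=0$ at all other points of $\R^d$.

For $t>0$, the matrix $\int_0^ta^{\alpha_s}ds$ has trace $t$, so its kernel has measure zero. By Fubini's theorem, for almost every direction $e$ the martingale $e\cdot(x_t-x)$ almost surely has positive quadratic variation at every $t>0$. Being a time-changed Brownian motion, it then takes positive values at arbitrarily small times. Hence $\omega(x+se)\to0$ as $s\downarrow0$, for almost every $e$.

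Choose $\alpha_0\in\Gamma'$ with $a^{\alpha_0}$ diagonal. Starting from $y$, use in turn the $d$ conjugates of $\alpha_0$ under cyclic permutations of the coordinates, each for a time $\delta$. The endpoint $Z$ is Gaussian with mean $y$ and covariance $2\delta I$. If $0<|Z-x|<\varrho$, continue with $\alpha^Z$, driven by the subsequent increments of $w$. Otherwise continue with $\alpha_0$. This gives
\[
v(y)\le J(x,\alpha)+E\omega(Z)+o(1)\qquad\text{as }\delta\to0,
\]
uniformly for $|y-x|<\varrho/2$. First let $y\to x$, using the continuity of the Gaussian density in $L^1$. Then let $\delta\to0$, using dominated convergence. This proves upper semicontinuity. On $\partial D$ we have $v=\varphi$.
\end{proof}

\begin{proof}[Proof of (2)]
The set $\Gamma'$ is a $G_\delta$ on which $a^\alpha$ and $h^\alpha$ are bounded and continuous. So $\mathfrak A$, modulo null sets, is a Polish space under convergence in the measure $e^{-t}dt\,dP$. The law of the path $(x_t,\int_0^th^{\alpha_s}ds)$ depends continuously on $(x,\alpha)$, and the payoff is a Borel functional of this path. Hence $J$ is Borel. Each set $\{v<c\}$ is thus the projection of a Borel set, and such sets are universally measurable \cite{Ke}.

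For the counterexample, let $D$ be the unit ball of $\mathbb C^3$, $\Gamma$ the positive definite cone, $F$ the smallest eigenvalue, and $f=0$. Let $C$ be an uncountable compact subset of the open unit disc with logarithmic capacity zero. By Suslin's theorem \cite[Section 14]{Ke}, there is a Borel set $Y\subset C\times[0,1]$ whose projection $Y_1\subset C$ is not Borel. Let $\varphi=-1$ on the Borel set
\[
\{z\in\partial D:\ z^2\ne0,\ (z^1,z^3/z^2)\in Y\},
\]
where the superscripts denote coordinates, and let $\varphi=0$ elsewhere.

Suppose $(c,s)\in Y$. Take a constant control whose smallest eigenvalue is simple, with eigenvector $(0,1,s)$. The process started at $(c,0,0)$ stays on the complex line $\{(c,\zeta,s\zeta):\zeta\in\mathbb C\}$. So $v(c,0,0)=-1$.

Suppose $c\in C\setminus Y_1$. Under any policy the first coordinate is a conformal martingale, and so a time-changed planar Brownian motion \cite[Chapter V]{RY}. Planar Brownian motion almost surely avoids a compact set of capacity zero at all positive times. Thus the first coordinate of the exit point almost surely equals $c$ or lies outside $C$. So $v(c,0,0)=0$.

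Hence $v(\cdot,0,0)=-\mathbf 1_{Y_1}$ on $C$, and $v$ is not Borel measurable.
\end{proof}

\end{document}
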